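# Christofides' Algorithm with Shortcuts on Random Euclidean Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the tour returned by Christofides' algorithm, shortcuts included, on $n$ independent points with a compactly supported density in $\mathbb R^d$, $d\ge2$. The approximation ratio converges to a constant for a natural randomized implementation, and also for the worst choice of Euler circuit and shortcuts. The two constants are different, depend only on $d$, and lie strictly between $1$ and $3/2$. No choice of circuit and shortcuts is asymptotically optimal. The main step is a local limit theorem for the minimum matching on the odd-degree vertices of the minimum spanning tree. We prove it by passing to the Poisson limit in the dual of the matching linear program.

**Subject classifications:** Probability; Traveling salesman problem; Analysis of algorithms.

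## 1. Introduction

This paper studies how well Christofides' algorithm [7, 22] performs on large random instances of the Euclidean traveling salesman problem. Given a finite set $A\subset\mathbb R^d$, the algorithm computes a minimum spanning tree and adds a minimum perfect matching of its odd-degree vertices. It then takes an Euler circuit of the resulting multigraph $G(A)$ and shortcuts it, keeping one visit to each point. We call any tour obtained in this way a *Christofides tour*. Its length is at most
$$\mathrm{MST}(A)+\tfrac12\,\mathrm{TSP}(A)\le\tfrac32\,\mathrm{TSP}(A),\tag{1}$$
where MST and TSP denote the lengths of an optimal tree and an optimal tour.

Let $\mathcal X_n$ be a sample of size $n$ from a compactly supported density $\rho$. The theorem of Beardwood, Halton and Hammersley [5] states that, almost surely,
$$\frac{\mathrm{TSP}(\mathcal X_n)}{n^{1-1/d}}\to\beta_{\rm TSP}\,I(\rho),\qquad I(\rho)=\int\rho^{1-1/d}.\tag{2}$$
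The corresponding analysis of Christofides' algorithm was proposed by Frieze and Yukich [12]. Bläser, Panagiotou and Rao [6] obtained a law of large numbers for the total length of $G(\mathcal X_n)$, that is, for the circuit before shortcutting. Shortcuts matter to first order: in planar experiments the final tour is only about 10–15% above the Held–Karp bound, depending on the shortcutting rule [13]. On the negative side, Frieze and Pegden [11] showed, assuming $\mathrm P\ne\mathrm{NP}$, that a class of heuristics including nearest neighbor and greedy is not asymptotically optimal. We know of no earlier limit theorem for the tour that Christofides' algorithm returns.

We make two contributions.

**A)** We prove the analogue of (2) for a randomized implementation and for the longest Christofides tour (Theorem 3). We also prove, unconditionally, that every Christofides tour loses a constant factor (Theorem 4).

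**B)** We prove that $G(\mathcal X_n)$ has a local limit (Theorems 1 and 2).

The limit laws in A) rest on B). Subadditivity controls the length of a matching, but the saving from a shortcut depends on which edges the matching uses. Moving one point can change those edges along an arbitrarily long alternating path. Moreover, the points to be matched are selected by the tree and are not independent.

The proof of B) follows the objective method of Aldous and Steele [3, 4]. Infinite alternating paths also appear in Aldous's uniqueness theorem for random assignment [2] and in that of Krishnan and Ray for monomer–dimer ground states [14]. The first relies on a tree structure and the second on unmatched vertices, neither of which is available here. We use the odd-cut duality of Edmonds and Johnson [8] instead. In one case the duality reduces the disagreement between two matchings to a single path, as in the work of Newman and Stein on planar spin glasses [16]. We treat that case by a comparison in the manner of Aizenman and Wehr [1]. Theorem 4 uses the method of isolated configurations from [10].

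Section 2 describes the implementations and Section 3 gives definitions. The results are stated in Section 4, applied to approximation ratios in Section 5, and discussed in Section 6. The proofs are in Section 7.

## 2. Motivating Implementations

### 2.1. Guarantees over all executions

The algorithm leaves open both the Euler circuit and the visits to be kept. Finding the best choice is NP-hard [17]. We write $\mathrm{Ch}^-(A)$ and $\mathrm{Ch}^+(A)$ for the lengths of the shortest and longest Christofides tours. Thus $\mathrm{Ch}^+(A)$ is the exact guarantee of the algorithm on the instance $A$.

### 2.2. A randomized implementation

The following is the pair-and-splice construction of an Euler circuit [23], with all choices made at random.

**R1)** At each vertex, pair the edge ends uniformly at random. Call each pair a *passage*. This splits $G(A)$ into closed trails.

**R2)** Process the vertices in uniformly random order. While the current vertex has two passages on different trails, pick two such passages uniformly. Re-pair their four ends in one of the two other ways, chosen uniformly. This merges the two trails.

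**R3)** One trail remains. Keep a uniformly chosen passage at each vertex, independently, and shortcut the others.

We write $\mathrm{Ch}^{\circ}(A)$ for the length of the resulting tour.

## 3. Basic Definitions

Throughout, $d\ge2$. A point set is *generic* if its pairwise distances are linearly independent over $\mathbb Q$. For finite generic sets, minimum trees and matchings are unique, and no three points are collinear.

Samples from a density and Poisson processes are almost surely generic. Indeed, a nontrivial combination of distances is analytic on the connected set of configurations of distinct points. It is not identically zero, because it fails to be differentiable where some pair collides.

### 3.1. The forest and its minimal matchings

For a locally finite set $S$, let $T(S)$ contain the edge $uv$ if no finite path in $S$ joins $u$ to $v$ with all steps shorter than $|u-v|$. For finite generic $S$ this is the minimum spanning tree. Its edges meet at angles of at least $60^\circ$, so the degrees of $G(S)$ are bounded by a constant $\Delta=\Delta(d)$.

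Let $\mathcal P$ be a Poisson process of intensity one, and let $O$ be the set of odd-degree vertices of $T(\mathcal P)$. A random matching $M$ of $O$ is *stationary* if the law of $(\mathcal P,M)$ is invariant under translations by $\mathbb Z^d$. It is *minimal* if it is perfect and each finite set of its edges is a shortest perfect matching of its endpoints. We write $M(u)$ for the partner of $u$, and
$$e_M(u)=\frac{u-M(u)}{|u-M(u)|}.$$

### 3.2. Averages and local convergence

For a stationary family $(a_u)_{u\in O}$, put
$$\langle a\rangle=\mathbb E\sum_{u\in O\cap[0,1)^d}a_u .$$
We use the mass transport principle: if points send nonnegative mass to one another by a stationary rule, the masses sent and received have the same average.

Geometric graphs converge *locally* if, in every ball whose boundary contains no vertex of the limit, the vertices and their incident edges converge.

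## 4. Main Results

Our only assumption on the sample is the following.

**A1)** $\mathcal X_n=\{X_1,\dots,X_n\}$, where the $X_i$ are i.i.d. with a compactly supported density $\rho$ on $\mathbb R^d$.

### 4.1. The local limit

**Theorem 1 (Uniqueness in law).** *The set $O$ has a stationary minimal matching $M$, and the law of $(\mathcal P,M)$ is the same for all such matchings.*

Let $\mathcal G$ be the multigraph $T(\mathcal P)+M$. Put $\mathcal G_s=s^{-1/d}\mathcal G$ for $s>0$, and let $\mathcal G_0$ be empty. Write $G_n=G(n^{1/d}\mathcal X_n)$.

**Theorem 2 (Local limit).** *Assume A1). Let $U$ be an independent uniform point of a cube $\Lambda$ whose interior contains the support of $\rho$. For almost every sample sequence,*
$$\big(U,\;G_n-n^{1/d}U\big)\Rightarrow\big(U,\;\mathcal G_{\rho(U)}\big).$$

### 4.2. Tour lengths

**Theorem 3 (Limit laws with shortcuts).** *There are constants $\beta^\circ$ and $\beta^+$, depending only on $d$, such that under A1):*

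- *$\mathrm{Ch}^\circ(\mathcal X_n)/n^{1-1/d}\to\beta^\circ I(\rho)$ in probability;*
- *$\mathrm{Ch}^+(\mathcal X_n)/n^{1-1/d}\to\beta^+ I(\rho)$ almost surely.*

**Theorem 4 (Separation).** *There is $c_d>0$ such that under A1), almost surely,*
$$\liminf_{n\to\infty}\frac{\mathrm{Ch}^-(\mathcal X_n)-\mathrm{TSP}(\mathcal X_n)}{n^{1-1/d}}\ge c_d\,I(\rho).$$
*Moreover, $\beta^\circ<\beta^+$.*

## 5. Application to Approximation Ratios

**Corollary 1.** *There are constants $1<r^-\le r^\circ<r^+<3/2$, depending only on $d$, such that under A1)*
$$\liminf_{n\to\infty}\frac{\mathrm{Ch}^-(\mathcal X_n)}{\mathrm{TSP}(\mathcal X_n)}\ge r^-,\qquad\frac{\mathrm{Ch}^\circ(\mathcal X_n)}{\mathrm{TSP}(\mathcal X_n)}\to r^\circ,\qquad\frac{\mathrm{Ch}^+(\mathcal X_n)}{\mathrm{TSP}(\mathcal X_n)}\to r^+ .$$
*The middle statement holds in probability and the other two hold almost surely.*

To see this, divide Theorems 3 and 4 by (2). The bound $r^+<3/2$ follows from (1) and the inequality $\beta_{\rm MST}<\beta_{\rm TSP}$ of [10], where $\beta_{\rm MST}$ is the constant in the analogue of (2) for spanning trees.

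In particular, every implementation has a ratio in $[r^--o(1),\,r^++o(1)]$ almost surely. This includes the common rule of keeping the first visit to each point.

## 6. Conclusions and Discussion

For the two versions of the algorithm in Theorem 3, the limiting ratio does not depend on the sampling density. It does depend on the implementation, since $r^\circ\ne r^+$.

We do not prove convergence for $\mathrm{Ch}^-$ or for the first-visit rule; for these we have only the bounds above. A shortest tour might skip very long stretches of the circuit, and the order of two visits is not a local quantity. The proofs also give no useful numerical values for the constants.

## 7. Methodological Development

The letters $c$ and $C$ denote positive constants, and $C_\rho$ may depend on $\rho$. We use the classical bound [9] that $k\ge1$ points in a cube of side $L$ lie on a path of length at most $CLk^{1-1/d}$. Applied face by face, it gives $CLk^{1-1/(d-1)}$ for points on the boundary of the cube.

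### 7.1. The dual problem and an outline of the argument

An edge *crosses* a set if exactly one of its ends lies in the set. A *packing* is a family of weights $z_B\ge0$, indexed by finite sets of odd size, whose loads satisfy
$$\lambda_z(u,v):=\sum_{B:\ uv\text{ crosses }B}z_B\le|u-v|\qquad\text{for all }u,v.$$
The *depth* of $u$ is $\sum_{B\ni u}z_B$. A packing is *laminar* if any two sets of positive weight are nested or disjoint.

For a finite set $A$ in a cube $Q$, let $f_Q(A)$ be the least length of a matching that covers $A$, when any point may instead be joined to $\partial Q$. The Edmonds–Johnson theorem equates the minimum length of a $T$-join with the maximum weight of a fractional packing of $T$-cuts, and the packing can be taken laminar [8; 21, Ch. 29]. With $\partial Q$ as one extra vertex, it gives a laminar packing of $A$ such that
$$\sum_Bz_B=f_Q(A),\qquad\sum_{B\ni u}z_B\le\operatorname{dist}(u,\partial Q).\tag{3}$$
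By complementary slackness, each edge of an optimal solution has load equal to its length. Each set of positive weight is crossed by exactly one of its edges, counting edges to $\partial Q$.

Large sets carry little weight:
$$\sum_{|B|>K}z_B\le CL\,(1+|A|/K)^{1-1/d},\tag{4}$$
where $L$ is the side of $Q$. To prove this, select each point with probability $1/K$, and take a short path through the selected points that ends on $\partial Q$. The path crosses every set containing a selected point, so these sets have total weight at most its length. A set with $|B|>K$ contains a selected point with probability at least $1-e^{-1}$. Taking expectations gives (4).

We will pass to the limit in (3) and obtain an optimal packing that is a function of $\mathcal P$. There are then two cases.

If depths are finite, the alternating sum of edge lengths along a path of disagreement is a difference of two endpoint terms. A sparse perturbation of $\mathcal P$ hardly changes the endpoint terms, but it changes the sum along a long path. So there are no such paths.

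If depths are infinite, two optimal matchings differ along at most one path. One can then be converted into the other on a cube of side $R$ at cost $O(R)$. This forces the same average response to displacements of the points, and that response determines the law.

### 7.2. Proof of Theorem 1

#### 7.2.1. Step 1 (A stationary dual solution)

For a stationary perfect matching $M$ and a stationary packing $z$ of $O$, put
$$\operatorname{cost}(M)=\tfrac12\big\langle|u-M(u)|\big\rangle,\qquad\operatorname{val}(z)=\Big\langle\sum_{B\ni u}\frac{z_B}{|B|}\Big\rangle .$$
Any two such objects become jointly stationary if we take them conditionally independent given $\mathcal P$. Let $m_B\ge1$ be the number of edges of $M$ crossing $B$. Mass transport gives
$$\operatorname{cost}(M)=\operatorname{val}(z)+\Big\langle\tfrac12\big(|u-M(u)|-\lambda_z(u,M(u))\big)+\sum_{B\ni u}\frac{z_B(m_B-1)}{|B|}\Big\rangle.\tag{5}$$
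Let $\gamma$ be the infimum of $\operatorname{cost}(M)$.

Tile $\mathbb R^d$ by cubes of side $L$ with an independent uniform shift. In each tile $Q$, take an optimal solution for $f_Q(O\cap Q)$ and a packing as in (3). Call their unions $M_L$ and $z^L$. The depth bound in (3) makes $z^L$ a packing of all of $O$. By (5), its value satisfies
$$\gamma_L:=L^{-d}\,\mathbb E f_Q(O\cap Q)\le\gamma .$$
Also $\gamma_L\le C$, so the lengths of the edges of $M_L$ near the origin are tight.

Let $\nu_u^L$ be the measure giving mass $z^L_B$ to each set $B\ni u$ crossed by the edge of $M_L$ at $u$. It is a measure on the compact space of all subsets of $O$, with mass at most the length of that edge. Label the points by their distance from the origin. Along a subsequence, $(\mathcal P,M_L,(\nu^L_u))$ converges in law to a stationary limit $(\mathcal P,M^*,(\nu_u))$, in which $M^*$ is a perfect matching of $O$. Since the law of $\mathcal P$ is fixed, test functions for this convergence need only be measurable in $\mathcal P$.

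The following closed conditions pass to the limit.

- The masses of $\nu_u$ and $\nu_{M^*(u)}$ add up to $|u-M^*(u)|$.
- Each $\nu_u$ is carried by sets that contain $u$ and are crossed by the edge of $M^*$ at $u$ and by no other edge of $M^*$.
- The load constraints and laminarity hold.

The condition $|B|>K$ is open, so (4) gives $\langle\nu_u(|B|>K)\rangle\le CK^{1/d-1}$. Thus each $\nu_u$ is carried by finite sets. These sets are odd, since they are crossed once. Their masses form a laminar packing $z^*$ with $\operatorname{val}(z^*)=\operatorname{cost}(M^*)$.

By Fatou's lemma, $\operatorname{cost}(M^*)\le\liminf\gamma_L\le\gamma$. Hence $\operatorname{cost}(M^*)=\gamma$, and
$$z:=\mathbb E[z^*\mid\mathcal P]$$
is a packing of value $\gamma$ that is a translation-covariant function of $\mathcal P$.

Call a perfect matching *tight* if each of its edges has $z$-load equal to its length and it crosses each set of positive $z$-weight exactly once. By (5), stationary matchings of cost $\gamma$ are almost surely tight. A tight matching is minimal: a rematching of finitely many of its edges must, by parity, cross every set of positive weight that those edges cross. In particular $M^*$ is minimal, which proves existence.

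Conversely, every stationary minimal matching $M$ has cost $\gamma$. Let $Q=[0,L)^d$ with $L$ an integer, and let $A=O\cap Q$. Let $V$ consist of the points of $A$ whose partners lie outside $Q$, so that $\mathbb E|V|=o(L^d)$. Remove $V$ from an optimal solution for $f_Q(A)$. Pair the points that lose their partners along a short path, and pair the points joined to $\partial Q$ along a short path through their boundary endpoints. This matches $A\setminus V$ at a cost of at most
$$f_Q(A)+CL\big(1+|V|^{1-1/d}+|A|^{1-1/(d-1)}\big).$$
By minimality, the edges of $M$ inside $Q$ cost no more. Take expectations, divide by $L^d$, and let $L\to\infty$ to obtain $\operatorname{cost}(M)\le\gamma$.

From now on, let $M$ and $N$ be stationary minimal matchings, conditionally independent given $\mathcal P$. Both are tight. The symmetric difference of two tight matchings consists of doubly infinite paths, since a finite alternating cycle would contradict genericity.

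The depths of $u$ and $v$ under $z$ differ by at most $|u-v|$. By ergodicity, either all depths are almost surely finite or all are almost surely infinite.

#### 7.2.2. Step 2 (Moving points without changing the forest)

For $\sigma=2^{-j}$, divide space into dyadic *cells* of side $\sigma$. The *counts* are the numbers of points of $\mathcal P$ in the cells. A point $u$ is *safe* if it is alone in its cell and, with conditional probability one given the counts, its neighbors in $T(\mathcal P)$ are the points of a fixed finite set of singly occupied cells.

The counts determine which cells hold safe points and which safe points belong to $O$. Given the counts and the unsafe points, the safe points are independent and uniform in their cells.

We need three lemmas, which are proved in Section 7.2.6.

**Lemma 1.** *Almost surely, for each $u\in\mathcal P$ there are $\eta>0$ and a ball $W$ around $u$, with no point of $\mathcal P$ on its boundary, with the following property. If $S\cap W$ is obtained from $\mathcal P\cap W$ by moving each point by less than $\eta$, then $u$ has the same neighbors in $T(S)$ as in $T(\mathcal P)$.*

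**Lemma 2.** *Almost surely, each point is safe for all small $\sigma$. If finitely many safe points are moved within their cells, and the new configuration has a law absolutely continuous with respect to that of $\mathcal P$, then the forest is almost surely unchanged.*

**Lemma 3.** *Almost surely, if $F$ is a finite set of edges, each lying in some tight matching, and $F$ has $k$ endpoints in total, then $|F|\le3k/2$.*

#### 7.2.3. Step 3 (Finite depth)

Suppose that depths are finite. We show that $M=N$.

Let $D=\{u:M(u)\ne N(u)\}$, and suppose that $\langle1_D\rangle>0$. The map $\phi(u)=N(M(u))$ is a bijection of $D$, so it preserves averages over $D$. Since no three points are collinear, $e_M\ne e_N$ on $D$. We can therefore fix $\sigma$ and $a>0$ such that $p:=\langle1_{D_0}\rangle>0$. Here $D_0$ consists of the safe points of $D$ that are farther than $a$ from the boundary of their cell and satisfy $|e_M-e_N|>a$.

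*The perturbation.* Let $\tau,\varepsilon>0$ be small. Select each safe point independently with probability $\varepsilon$. Move a selected point $u$ to $u+\tau\zeta_u$, with $\zeta_u$ uniform in the unit ball, unless this would take it out of its cell.

This transition is symmetric, so the new configuration $\mathcal P'$ is again Poisson. The same holds if only the moves in a bounded union of cells are made. Lemma 2, followed by Lemma 1 for $\mathcal P'$, shows that the forest is unchanged.

We carry $M$ and $N$ along with the points. Primes denote lengths and costs in $\mathcal P'$, and $z'=z(\mathcal P')$. When one end of a given edge is selected, the mean change in its length is at most $\tau$ in absolute value and is $o(\tau)$ as $\tau\to0$. Dominated convergence gives
$$\operatorname{cost}'(M)+\operatorname{cost}'(N)-2\gamma\le C\varepsilon\tau\,(\omega(\tau)+\varepsilon),\tag{6}$$
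where $\omega(\tau)\to0$ as $\tau\to0$ and $\omega$ does not depend on $\varepsilon$.

*A telescoping identity.* For $u\in D\cap B$, follow the path $u,M(u),\phi(u),\dots$ until it first leaves $B$. Put $s_B(u)=1$ if it leaves by an edge of $M$, and $s_B(u)=-1$ otherwise. Put $s_B(u)=0$ for $u\notin B$. With $v=M(u)$ and $w=\phi(u)$, consider the identity
$$1\{uv\text{ crosses }B\}-1\{vw\text{ crosses }B\}=s_B(u)-s_B(w).\tag{7}$$
It holds if neither edge crosses $B$. It also holds if $M$ and $N$ each cross $B$ once, because a path that enters $B$ by one matching must then leave by the other. In the remaining cases the error is bounded, and the crossing numbers $m,\tilde m$ of the two matchings are odd with $m+\tilde m\ge4$. Thus $m+\tilde m\le2(m+\tilde m-2)$.

Define
$$Y(u)=|u-v|-|v-w|,\qquad h(u)=\sum_Bz_Bs_B(u).$$
Define $Y'$ and $h'$ in the same way from $\mathcal P'$ and $z'$. The sums converge because depths are finite. Summing (7) with the weights $z$ and $z'$ gives
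$$Y=h-h\circ\phi,\qquad Y'=h'-h'\circ\phi+r .$$
The remainder $r$ comes from edges whose $z'$-load is less than their length and from sets for which (7) fails. Apply (5) to $M$ and $N$ with the packing $z'$, which has value $\gamma$. Together with (6), this gives
$$\langle|r|1_D\rangle\le C\varepsilon\tau\,(\omega(\tau)+\varepsilon).\tag{8}$$

*Stability of the endpoint terms.* We claim that, for fixed $\tau$,
$$\big\langle\min(|h'-h|,\tau)\,1_D\big\rangle\to0\qquad\text{as }\varepsilon\to0.\tag{9}$$
For every measurable function $F$, the difference $F(\mathcal P')-F(\mathcal P)$ tends to zero in probability. Indeed, $F$ can be approximated by a function of a bounded window, the two configurations have the same law, and they agree in that window with probability tending to one.

Apply this to the weights $z_B$ with $B\subset[-R,R]^d$. For $u$ in the unit cube, the other sets containing $u$ have total weight tending to zero as $R\to\infty$. By equality in law, the same holds for $z'$, uniformly in $\varepsilon$. Since $|h'(u)-h(u)|\le\sum_{B\ni u}|z'_B-z_B|$, this proves (9).

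*The contradiction.* Let $k=\lfloor1/\varepsilon\rfloor$ and $\Sigma(u)=\sum_{i=0}^{k-1}(Y'-Y)(\phi^iu)$. By telescoping, (8) and (9),
$$\limsup_{\varepsilon\to0}\big\langle\min(|\Sigma|,\tau)\,1_D\big\rangle\le C\tau\,\omega(\tau).\tag{10}$$
Now condition on $(\mathcal P,M,N)$, and suppose that $x=\phi^iu\in D_0$ with $1\le i<k$. With probability at least $\varepsilon(1-\varepsilon)^{2k}\ge c\varepsilon$, the point $x$ is the only selected vertex on the path from $u$ to $\phi^ku$. On that event,
$$\Sigma(u)=\tau\,\zeta_x\cdot\big(e_M(x)-e_N(x)\big)+O(\tau^2/a).$$
These events are disjoint for different $i$. For small $\tau$, the average in (10) is therefore at least $c\varepsilon(k-1)pa\tau$. This contradicts (10) once $\tau$ is small enough. Hence $M=N$.

#### 7.2.4. Step 4 (Infinite depth: mean directions)

Suppose from now on that depths are infinite. The sets containing $u$ but not $v$ have finite total weight. So every finite subset of $O$ lies in a set of positive weight. Such a set is crossed only twice by two tight matchings together. Their symmetric difference therefore consists of at most one path.

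*Conversion.* Let $M_1,M_2$ be tight and let $Q=[0,R)^d$, with $R$ an integer. Take the shortest subpath of $M_1\triangle M_2$ containing all of its $M_1$-edges that have both ends in $Q$, if there are any. Let $x,y\in Q$ be the ends of this subpath. Replace its $M_1$-edges by its $M_2$-edges and the edge $xy$.

A set of positive weight that $xy$ does not cross is crossed equally often by the two kinds of edges on the subpath. The length therefore increases by at most
$$|x-y|+\lambda_z(x,y)\le2\sqrt d\,R.\tag{11}$$
Afterwards every point of $O\cap Q$ has its $M_2$-partner, except possibly $x$, $y$, and the points whose $M_1$-partner is outside $Q$.

*A test field.* We claim that
$$b(u):=\mathbb E[e_M(u)-e_N(u)\mid\mathcal P]=0.\tag{12}$$
Suppose not. For safe $u\in O$, let $\theta_u$ be the conditional mean of $b(u)/2$ given the counts. Put $\theta_u=0$ for all other points. By martingale convergence and Lemma 2, $\langle\theta\cdot b\rangle>0$ for some $\sigma$.

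Choose a smooth $\sigma\mathbb Z^d$-periodic function $\chi$ with values in $[0,1]$, vanishing near the cell boundaries, such that $\xi_u=\theta_u\chi(u)$ still satisfies $\kappa:=\langle\xi\cdot b\rangle>0$. Put $\mu=\langle\xi\cdot e_N\rangle$. For a matching $M'$, write
$$\Xi(M')=\sum_{u\in O\cap Q}\xi_u\cdot e_{M'}(u).$$

By the ergodic theorem, the conditional means of $\Xi(N)/R^d$ and $\Xi(M)/R^d$ given $\mathcal P$ tend to $\mu$ and $\mu+\kappa$. Given $\mathcal P$, some tight matching has $\Xi$ at most the first conditional mean, and some tight matching has $\Xi$ at least the second. Convert $M^*$ toward each of them. The number of exceptional points is $o(R^d)$ in probability. Thus, with probability $1-o(1)$, the matching $M^*$ has finite modifications $M^\pm$, each adding at most $2\sqrt dR$ to its length, such that
$$\Xi(M^-)\le(\mu+\kappa/4)R^d,\qquad\Xi(M^+)\ge(\mu+3\kappa/4)R^d.\tag{13}$$

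We transfer this to a finite problem. Choose $R'$ so large that, with probability $1-o(1)$, these modifications and all edges at points of $Q$ lie in $[-R',R']^d$. Given $\mathcal P$, the existence of such modifications is an open condition on the matching. It therefore holds for $M_L$, with probability $1-o(1)$, for a suitable $L=L(R)\gg R'$.

Let $Q'$ be the tile containing the origin and put $F=f_{Q'}(O\cap Q')$. Let $E_R$ be the event that $Q\subset Q'$ and that this finite problem has solutions $M^\pm$ of length at most $F+2\sqrt dR$ which satisfy (13) and join no point of $Q$ to $\partial Q'$. This event depends only on $\mathcal P$ and the tiling. We have shown that $\mathbb P(E_R)\to1$.

*Comparison.* Fix $K>8\sqrt d/\kappa$ and put $t=KR^{1-d}$. Obtain $\mathcal P^t$ by moving each $u\in O\cap Q$ to $u+t\xi_u$. For large $R$, each move is a diffeomorphism of its cell with Jacobian $1+O(t)$. Hence the law of $\mathcal P^t$ has a density $Z$ with respect to that of $\mathcal P$, and
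$$\mathbb EZ^2\le(1+Ct^2)^{(R/\sigma)^d}.$$
This is bounded in $R$, since $t^2R^d\le K^2$. By Cauchy–Schwarz, $E_R$ also holds for $\mathcal P^t$ with probability $1-o(1)$. By Lemma 2, the same points are to be matched in both configurations.

Suppose that $E_R$ holds for both, and let $F^t$ be the optimal value for $\mathcal P^t$. Carry the solution $M^-$ of $\mathcal P$ forward, and the solution $M^+$ of $\mathcal P^t$ backward. A moved point stays a fixed distance from all other points, so Taylor's formula gives
$$F^t\le F+2\sqrt dR+t(\mu+\kappa/4)R^d+O(t^2R^d),$$
$$F\le F^t+2\sqrt dR-t(\mu+3\kappa/4)R^d+O(t^2R^d).$$
Adding these gives $\kappa KR/2\le4\sqrt dR+O(1)$, which is false for large $R$. This proves (12).

#### 7.2.5. Step 5 (Infinite depth: the law)

Let $\delta(uv)=\mathbb P(uv\in M\mid\mathcal P)-\mathbb P(uv\in N\mid\mathcal P)$. Both matchings are perfect, so by (12),
$$\sum_v\delta(uv)=0,\qquad\sum_v\delta(uv)\frac{u-v}{|u-v|}=0 .$$
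Any three distinct unit vectors are affinely independent. So each vertex of the stationary graph formed by the edges with $\delta\ne0$ has degree at least four.

Suppose that this graph is nonempty. In a large cube, its expected number of edges is then at least $2-o(1)$ times its expected number of vertices. This contradicts Lemma 3. Hence $\delta=0$.

If $z_B>0$, a tight matching is determined on $B$ by its one edge crossing $B$, because the other points of $B$ are matched in the unique shortest way. Thus $M$ and $N$ have the same conditional law on $B$. Every finite set lies in such a $B$, and Theorem 1 follows. ∎

#### 7.2.6. Proofs of the lemmas in Step 2

*Proof of Lemma 1.* The point $u$ is interior to the convex hull of finitely many other points $w_i\in\mathcal P$. Hence there is $r_0$ such that, whenever $|v-u|>r_0$, some $w_i$ is at distance less than $|u-v|$ from both $u$ and $v$. This persists under small perturbations and excludes long edges at $u$.

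Consider one of the finitely many $v\in\mathcal P$ within distance $r_0+1$ of $u$. If $uv$ is not an edge, a finite path certifies this, and the certificate is stable.

If $uv$ is an edge, then $u$ and $v$ lie in different components of the graph joining points at distance less than $|u-v|$. At each fixed radius, the Poisson geometric graph has at most one infinite component [15, Theorem 3.6]. By the Mecke formula, one of the two components is therefore finite, almost surely. By genericity no other pair is at distance $|u-v|$, so this finite component is stable as well. This is the usual localization argument for the forest; see [3, 18]. ∎

*Proof of Lemma 2.* The first assertion follows from Lemma 1.

For the second, the moved points have the same neighbors in both configurations, by the definition of safety. By Lemma 1, this remains true for the minimum spanning trees of the two configurations restricted to any sufficiently large ball. The other edges of either tree form the shortest completion of these edges to a spanning tree, among edges whose lengths have not changed. The two finite trees are therefore equal. Let the ball grow and apply Lemma 1 again. ∎

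*Proof of Lemma 3.* Almost surely, $z^*_B>0$ implies $z_B>0$, and a pair with full $z$-load has full $z^*$-load. So every tight matching is also tight for the laminar packing $z^*$.

Let $\mathcal L$ consist of the singletons and the sets of positive $z^*$-weight. Let $V$ be the set of endpoints of $F$. The nonempty traces of $\mathcal L$ on $V$, together with $V$, form a rooted tree under inclusion, with $k$ leaves. Assign each edge of $F$ to the smallest node containing both of its ends.

Fix a node with children $V_1,\dots,V_j$, and choose $B_i\in\mathcal L$ with trace $V_i$. The sets $B_i$ are disjoint. Let $W_i$ be the total $z^*$-weight of the sets that either lie in $B_i$, or contain $B_i$ and have trace $V_i$.

Suppose that $uv\in F$ joins $V_i$ to $V_l$, and take a tight matching containing it. Then $uv$ is the only edge of that matching crossing $B_i$ or $B_l$. So the matching restricts to a perfect matching of $B_i\cup B_l$. The length of this restriction is the total weight of the sets that meet $B_i\cup B_l$ in an odd number of points. By laminarity, that weight is $W_i+W_l$.

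As $uv$ ranges over the edges assigned to the node, these lengths are rationally independent, since $|u-v|$ occurs in only one of them. They lie in the rational span of $W_1,\dots,W_j$. So at most $j$ edges are assigned to the node, and at most one if $j=2$. In both cases the number is at most $3(j-1)/2$. The numbers $j-1$ sum to $k-1$ over the inner nodes, which proves the lemma. ∎

### 7.3. Proofs of the remaining theorems

The graph $G_n$ lies in a cube of volume $C_\rho n$. It satisfies the deterministic bounds
$$\sum_{uv\in G_n}|u-v|\le C_\rho n,\qquad\sum_{uv\in G_n:\ |u-v|>r}|u-v|\le C_\rho\,n\,r^{1-d}.\tag{14}$$
The first follows from the path bound.

For the second, divide space into cubes of diameter $r/10$, and consider edges with length in $(r,2r]$. Two such matching edges cannot join the same pair of cubes, since they could be rematched within the cubes. Two such tree edges cannot do so either. Points in one cube are joined in the tree by edges no longer than $r/10$, so there would be a cycle. Hence there are at most $C_\rho nr^{-d}$ such edges, and we sum over dyadic scales.

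#### 7.3.1. Proof of Theorem 2

Let $\psi(x,S)$ be bounded and measurable, and depend on $S$ only through a bounded window. Let $\mathcal P_s$ denote a Poisson process of intensity $s$. Almost surely,
$$\int_\Lambda\psi\big(x,n^{1/d}(\mathcal X_n-x)\big)\,dx\to\int_\Lambda\mathbb E\,\psi(x,\mathcal P_{\rho(x)})\,dx.\tag{15}$$
The means converge by Poisson approximation at the Lebesgue points of $\rho$. Changing one $X_i$ changes the left side by $O(1/n)$, so the bounded differences inequality and the Borel–Cantelli lemma give (15).

Fix a generic sample sequence for which (15) holds on a countable convergence-determining class. The point sets seen from $U$ then converge in law. By Lemma 1, the trees converge jointly with them. By (14), the lengths of the matching edges at vertices in a fixed window are tight.

Every subsequential limit therefore carries a perfect matching of the odd-degree vertices, and this matching is minimal. Given $U$, the limit is translation invariant, since shifting $U$ by $O(n^{-1/d})$ changes its law by $o(1)$ in total variation. Theorem 1, rescaled, identifies the limit as $\mathcal G_{\rho(U)}$. ∎

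#### 7.3.2. Proof of Theorem 3

Call a function $\Phi$ of the graphs $G(A)$ *almost additive* if there are a constant $K$ and translation-covariant functions $\Phi_Q$, indexed by cubes, with the following properties.

- $\Phi_Q$ depends only on the vertices in $Q$, their degrees and the edges between them. It is continuous in their positions.
- $|\Phi_Q|\le KN_Q$, where $N_Q$ is the number of vertices in $Q$.
- If a tiling by congruent cubes has $k$ edges joining different tiles, then $|\Phi-\sum_Q\Phi_Q|\le K(k+1)$.

Near-additivity of this kind is standard for Euclidean functionals [19, 20].

**Lemma 4.** *If $\Phi$ is almost additive, there is a function $a$, not depending on $\rho$, such that $\Phi(G_n)/n\to\int a(\rho(x))\,dx$ almost surely.*

*Proof.* Average over the shifts of a tiling of side $L$. By (14), the mean of $k$ is at most $C_\rho n/L$. With $Q_L=[0,L)^d$, the mean of $n^{-1}\sum_Q\Phi_Q$ is
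$$L^{-d}\int\Phi_{Q_L}(G_n-n^{1/d}x)\,dx.$$
By Theorem 2 this tends to $\int a_L(\rho)$, where $a_L(s)=L^{-d}\,\mathbb E\Phi_{Q_L}(\mathcal G_s)$. Uniform integrability holds because the counts $N_{Q_L}$ converge in law and have integral $L^d$, as does their limit. Therefore
$$\limsup_n\Big|\Phi(G_n)/n-\int a_L(\rho)\Big|\le C_\rho K/L .$$
Taking $\rho$ equal to $s$ on a cube of volume $1/s$ shows that $a_L(s)$ converges as $L\to\infty$. Since $|a_L(s)|\le Ks$, dominated convergence completes the proof. ∎

A *scheme* is a pairing of the edge ends at every vertex, with one kept passage at each vertex. It may have several trails. A *run* is the part of a trail between consecutive kept passages, and its *chord* is the distance between its ends. For a scheme with one trail, the tour length $\ell$ is the sum of the chords. Put
$$\ell_m=\sum_{\text{runs with at most }m\text{ edges}}\min(\text{chord},\,m^3).$$
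Changing a scheme at one vertex changes $\ell_m$ by at most $\Delta m^3$.

*The longest tour.* Let $\Phi^+_m$ be the maximum of $\ell_m$ over schemes with one trail. Two trails that share a vertex can be merged by a change at that vertex. Hence
$$\Phi^+_m=\max_{\text{all schemes}}\big[\ell_m-\Delta m^3\,(\text{number of trails}-1)\big].$$
Define $\Phi_Q$ by maximizing over the choices at the vertices in $Q$, counting only runs inside $Q$ and charging $\Delta m^3$ for each closed trail inside $Q$. At most $k$ runs and $k$ trails use an edge between tiles. So $\Phi^+_m$ is almost additive.

*The randomized tour.* Let $\Phi^\circ_m$ be the mean of $\ell_m$ over R1)–R3). The outcome of R2) at a vertex $v$ is determined by its initial pairing, its own random choices, and the partition of its passages into trails when it is processed. Those trails are the classes of edges connected through initial pairings and earlier vertices. They do not depend on how earlier merges were performed.

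Run the procedure separately in each tile $Q$, with the same random choices, treating all trails that leave $Q$ as one trail. The partition at $v$ can differ from the true one only if two different true trails at $v$ contain edges between tiles. Processing $v$ then merges two such trails, and this happens at most $k$ times.

So the two schemes differ at no more than $k$ vertices. If $\ell_m^Q$ counts the runs inside $Q$ in the tile procedure, then
$$\Big|\ell_m-\sum_Q\ell^Q_m\Big|\le(\Delta+1)m^3k.\tag{16}$$
Thus $\Phi^\circ_m$ is almost additive.

Given the sample, the variables $\ell^Q_m\in[0,m^3N_Q]$ are independent. Their sum has variance at most $m^6n\max_QN_Q$. This is almost surely $o(n^2)$, since the sampling law has no atoms. Choose the tiling with $k\le C_\rho n/L$, and let $n$ and then $L$ tend to infinity in (16). We obtain $(\ell_m-\Phi^\circ_m)/n\to0$ in probability.

*Removing the truncation.* Fix an Euler circuit of $G_n$. Suppose that the kept passages are chosen independently at the vertices, each passage having probability at least $q$.

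If the run through a given edge has more than $m$ edges, then at least $m/2$ consecutive passages on one side of it are skipped. This has probability at most $2(1-q)^{m/(2\Delta)}$. A run with at most $m$ edges and chord above $m^3$ has a longest edge exceeding $m^2$, and its length is at most $m$ times that edge. By (14),
$$0\le\mathbb E(\ell-\ell_m)\le C_\rho n\big[(1-q)^{m/(2\Delta)}+1/m\big].\tag{17}$$
This applies directly to R3), with $q=1/\Delta$.

For the longest tour, redraw the kept passage uniformly at each vertex with probability $\varepsilon$, independently. A chord with neither end redrawn is replaced by a polygonal path with the same ends. So the expected loss of length is at most $2\varepsilon C_\rho n$. By (17),
$$0\le\mathrm{Ch}^+(n^{1/d}\mathcal X_n)-\Phi_m^+(G_n)\le C_\rho n\big[\varepsilon+(1-\varepsilon/\Delta)^{m/(2\Delta)}+1/m\big].$$

In both cases, Lemma 4 now shows that the tour length on $G_n$, divided by $n$, converges to $\lim_m\int a_m(\rho)$. Here $a_m$ is the function associated with $\Phi_m^\circ$ or $\Phi^+_m$.

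Let $\beta$ be this limit for the uniform density on the unit cube. For the uniform density $s$ on a cube of volume $1/s$, scaling gives the limit $\beta s^{-1/d}$. Since $\ell_m$ increases with $m$, it follows that $a_m(s)\uparrow\beta s^{1-1/d}$. Monotone convergence gives the limit $\beta I(\rho)$ for every $\rho$. ∎

#### 7.3.3. Proof of Theorem 4

We first note a property of minimum matchings; a similar one is used in [10]. For each $\alpha>0$ there is $\delta>0$ such that two matching edges $uv$ and $u'v'$ with
$$|u-u'|\le\delta\min(|u-v|,|u'-v'|)$$
must have directions $v-u$ and $v'-u'$ at an angle greater than $\pi-\alpha$. Otherwise,
$$|v-v'|\le|u-v|+|u'-v'|-c_\alpha\min(|u-v|,|u'-v'|)+|u-u'|,$$
and for $\delta<c_\alpha/2$ the edges $uu'$ and $vv'$ would be shorter in total.

*The configuration.* In a coordinate plane, define a *ladder* to consist of the points
$$p_i=(i,0)\quad(-1\le i\le10),\qquad q_i=(i,\ 1.1-i/1000)\quad(0\le i\le9).$$
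Its minimum spanning tree consists of the two rows and the rung $p_9q_9$.

Let $J_0$ bound the number of directions in $\mathbb R^d$ with pairwise angles of at least $50^\circ$. Place $2J_0+3$ ladders, scaled by $\eta$, at the positions $(j,\varepsilon j^2)$ for $1\le j\le2J_0+3$. Choose $\varepsilon$ small and then $\eta$ much smaller. The minimum spanning tree then joins $p_{10}$ of each ladder to $p_{-1}$ of the next.

A *trap* is a subset of the sample with two properties. Up to translation and dilation, it is a sufficiently small perturbation of this configuration. Its distance from the remaining points exceeds a sufficiently large fixed multiple of its diameter. Distinct traps are disjoint, and the tree of the sample restricts on each trap to the trap's own tree.

*The graph on a trap.* Let $uv$ and $u'v'$ be tree edges leaving a trap, with $v$ and $v'$ outside it. Then $v\ne v'$ and $|v-v'|\ge\max(|u-v|,|u'-v'|)$, so the edges make an angle of at least $50^\circ$. The same angle bound holds for matching edges by the property above. Hence at most $2J_0$ edges leave the trap.

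Some ladder other than the first and last meets none of these edges. Its only odd vertices are $p_9$ and $q_0$. If they were not matched together, both would be matched into other ladders of the trap. No three ladder positions are collinear, so the angle between these two edges would be bounded away from $\pi$. This is impossible for small $\eta$.

Every Euler circuit therefore traverses this ladder in one piece. Up to reversal, it visits $p_{-1},\dots,p_9$, goes around the cycle $p_9q_9\cdots q_0p_9$ in one of the two directions, and proceeds to $p_{10}$. Only $p_9$ is visited twice.

*The two gaps.* We measure lengths in the units of the ladder. Every Christofides tour passes through $p_{-1},p_8,q_0,p_{10}$ in this order, so it has length at least $9+8+10=27$ on the ladder. The path
$$p_{-1},p_0,q_0,q_1,p_1,p_2,q_2,\dots,q_9,p_9,p_{10}$$
has the same ends and vertices, and length at most $21\times1.1=23.1$. Allowing for the perturbation, substituting this path saves at least $3$. The substitutions can be made in all traps simultaneously.

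Next, the two choices of kept visit at $p_9$ give lengths that differ by more than $0.5$. The three affected edges total about $12.15$ and $11.55$ for one direction around the cycle, and about $11.55$ and $10.17$ for the other. Step R3) makes the shorter choice with probability $1/2$, and switching to the longer choice gives another Christofides tour.

Let $D_n$ be the sum of the diameters of the traps in $\mathcal X_n$. We have shown that
$$\mathrm{Ch}^--\mathrm{TSP}\ge cD_n,\qquad\mathrm{Ch}^+-\mathbb E[\mathrm{Ch}^\circ\mid\mathcal X_n]\ge cD_n.\tag{18}$$

Traps occur with positive intensity in $\mathcal P$. By scaling, their total diameter per unit volume in $\mathcal P_s$ is $c's^{1-1/d}$, with $c'>0$. Apply (15) to the total diameter, capped at $K$, of the traps of diameter at most $K$ whose leftmost point lies in the unit cube. Letting $K\to\infty$ gives
$$\liminf_n D_n/n^{1-1/d}\ge c'I(\rho)\qquad\text{almost surely.}$$
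The first inequality in (18) now proves the first assertion. The second gives $\beta^+>\beta^\circ$, by Theorem 3 and bounded convergence. ∎
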